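# A short proof of Popova's bounds on the bounded-depth spectrum of random hypergraphs

Claude

*Autonomous unpublished manuscript*

## 1. Results

Fix $s\ge3$ and $k\ge s+1$, and let $G^s(n,p)$ be the binomial random $s$-uniform hypergraph. It obeys the *zero-one $k$-law* if the probability of every first-order sentence of quantifier depth at most $k$ tends to $0$ or $1$. Let $S_k$ be the set of $\alpha\in(0,s-1)$ for which $G^s(n,n^{-\alpha})$ does not obey this law, and let $S_k'$ be its set of limit points. Put
$$d=k-s+1,\qquad M=2^d\ge4,\qquad \alpha(\lambda)=s-1-\frac1\lambda .$$

**Theorem.**

- **(A)** Let $\lambda>M$. Suppose that $\lambda$ is irrational, or that $\lambda=M+a/b$ with $a,b$ coprime positive integers and $a+b\ge M$. Then $\alpha(\lambda)\notin S_k$.
- **(B)** $\alpha(\lambda)\in S_k$ for every integer $\lambda$ with $5\le\lambda\le 2M-3$.
- **(C)** $\alpha(\ell)\in S_k'$ for every even integer $\ell$ with $2\le \ell\le M/16$.

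Part (A) leaves only finitely many values $\lambda>M$, and the only one of them above $2M-3$ is $2M-2$. Hence
$$\max S_k\in\Big\{s-1-\frac1{2^{k-s+2}-3},\ \ s-1-\frac1{2^{k-s+2}-2}\Big\},$$
and for $k\ge s+4$ we have $\alpha(M/16)\le\max S_k'\le\alpha(M)$.

**Previous results.** The best results I know are due to Popova [1], whose main conclusion is the two-element set above. Her Theorem 7 is (A) for $a\le M$, and the other cases of (A) come from her earlier paper [2]. Her Theorem 8 is (B) for $\lambda>M$. Her Theorem 6 gives $\max S_k'\ge\alpha(M/32)$ when $k-s$ is large enough. I know of no later proof, though I could not search the literature.

**What is new.** We give shorter, self-contained proofs of all three theorems. The proof of the zero-one law in [1] uses a classification of cyclic extensions, a counting theorem for maximal extensions, two notions of equivalent positions, and a game strategy imported from [3]. We need none of these.

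- One inequality, defining *closed* subhypergraphs, replaces the classification, and the game has one invariant.
- The condition $a+b\ge M$ enters through a divisibility argument, with no analysis of balancedness.
- The only probability needed for (A) is two moments of subhypergraph counts and a minimum degree bound.

Parts (B) and (C) streamline Popova's constructions. In (C), using an odd number of paths removes the need for a Poisson limit theorem for extensions. It also saves a quantifier, which improves $M/32$ to $M/16$. As in [1], we do not decide which of the two values is $\max S_k$.

**Borrowed ideas and tools.** Closing up the first pebble and then halving a radius follows Zhukovskii [4] and Popova. Defining closedness by a linear function of the numbers of vertices and edges is Hrushovski's predimension idea, applied to random graphs by Baldwin and Shelah [5]. The only results we quote are Ehrenfeucht's theorem and the inequalities of Markov, Chebyshev, Chernoff, Harris and Janson (see [6]).

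## 2. Preliminaries

Throughout, $p=n^{-\alpha(\lambda)}$, and "a.a.s." means with probability tending to $1$. Subhypergraphs and copies need not be induced. For a hypergraph $F$ with $v(F)$ vertices and $e(F)$ edges, put
$$\delta(F)=v(F)-(s-1)e(F),\qquad f(F)=\delta(F)+e(F)/\lambda .$$
Then $n^{v(F)}p^{e(F)}=n^{f(F)}$. Both functions are modular: $\delta(F\cup F')=\delta(F)+\delta(F')-\delta(F\cap F')$, and likewise for $f$.

The words *connected, cycle, forest* and *tree* refer to the vertex–edge incidence graph. The number $\delta(F)$ is the number of components of that graph minus its cycle rank. So a connected $F$ has $\delta(F)\le1$, with equality exactly for trees.

A *path* of length $\ell$ is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of distinct vertices and distinct edges with $v_{i-1},v_i\in e_i$. As a hypergraph, it includes all vertices of its edges. It is *loose* if it is a tree. Distance is the length of a shortest path.

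**Path rule.** *If a path $P$ starts in $A$, then $\delta(A\cup P)\le\delta(A)$. The inequality is strict if $P$ also ends in $A$ and has an edge not in $A$.*

Indeed, add the edges in order. Each new edge brings at most $s-1$ new vertices. In the second situation, the last new edge brings at most $s-2$.

**Definition.** A subhypergraph $A\subseteq G$ is *$m$-closed* if $\delta(A')\ge\delta(A)$ whenever $A\subseteq A'\subseteq G$ and $A'$ has fewer than $m$ new edges.

For an $m$-closed $A$, the definition and the path rule give:

- **(C1)** If $A'\supseteq A$ has $j<m$ new edges and $\delta(A')\le\delta(A)$, then $A'$ is $(m-j)$-closed.
- **(C2)** Every path of length less than $m$ with both ends in $A$ lies in $A$.

Finally, let $X_F$ count the embeddings of a fixed $F$ in $G^s(n,p)$. Two embeddings are independent unless they share an edge. Grouping pairs by their overlap gives the usual estimates
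$$\mathbb EX_F\sim n^{f(F)},\qquad \frac{\operatorname{Var}X_F}{(\mathbb EX_F)^2}=O\Big(\sum_{C\subseteq F,\ e(C)>0}n^{-f(C)}\Big).\tag{1}$$
In particular, a fixed $F$ with $f(F)<0$ is a.a.s. absent. Call $F$ *positive* if $f(C)>0$ for all nonempty $C\subseteq F$.

## 3. Proof of (A)

Put $K=2sM^2$.

**Lemma 1.** *If $\lambda>M$, then a.a.s. the following hold.*

- **(P1)** *Every vertex has degree greater than $K$.*
- **(P2)** *Every subhypergraph on at most $K$ vertices has $f\ge0$.*
- **(P3)** *For every positive $F$ on at most $K$ vertices and every set $Z$ of at most $K$ vertices, there is an $M$-closed copy of $F$ at distance greater than $M/2$ from $Z$.*

*Proof.* Degrees are binomial with mean $\Theta(n^{1/\lambda})$, so Chernoff's bound gives (P1). Property (P2) follows from (1).

For (P3), let $F^*$ be the disjoint union of $K+1$ copies of $F$, called its *parts*. It is positive, so by (1) and Chebyshev's inequality it a.a.s. has at least $\frac12n^{f(F^*)}$ embeddings. An embedding whose image is not $(M+1)$-closed extends to an embedding of one of finitely many $F'$ with
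$$f(F')\le f(F^*)-1+M/\lambda<f(F^*).$$
By Markov's inequality, a.a.s. there are only $o(n^{f(F^*)})$ of these. So there is an $(M+1)$-closed copy, which we also call $F^*$.

By (C2), its parts are at mutual distance greater than $M$. Hence some part $F_1$ is at distance greater than $M/2$ from $Z$. To see that $F_1$ is $M$-closed, let $F'\supseteq F_1$ have fewer than $M$ new edges, and write $F'\cap F^*=F_1\sqcup C$. Since $f(C)\ge0$ and $e(C)<\lambda$, the integer $\delta(C)$ is nonnegative. Therefore
$$0\le\delta(F^*\cup F')-\delta(F^*)\le\delta(F')-\delta(F_1).\qquad\square$$

In each round of the Ehrenfeucht game on $G$ and $H$, Spoiler pebbles a vertex of either hypergraph and Duplicator pebbles a vertex of the other. Write $x_i\in G$ and $y_i\in H$ for the vertices pebbled in round $i$. Duplicator wins if $x_i\mapsto y_i$ is an isomorphism of the induced subhypergraphs. Ehrenfeucht's theorem says that if she has a winning strategy for $k$ rounds, then $G$ and $H$ satisfy the same sentences of depth at most $k$. So it suffices to give her such a strategy whenever $G$ and $H$ satisfy (P1)–(P3).

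### The invariant

Put $m_r=2^{d+1-r}$. In rounds $r=1,\dots,d+1$, Duplicator builds chains $A_1\subseteq A_2\subseteq\cdots$ in $G$ and $B_1\subseteq B_2\subseteq\cdots$ in $H$. After round $r$, a *link* is a path of length $m_r$ between two pebbled vertices that has no edge in $A_r$ (respectively $B_r$). She maintains the following.

> $A_r$ and $B_r$ are $m_r$-closed. There is an isomorphism $\varphi:A_r\to B_r$ with $\varphi(x_i)=y_i$ for all $i\le r$. The vertices $x_i,x_j$ are linked if and only if $y_i,y_j$ are.

Round 1 will use at most $(M-1)^2$ edges, and each later round $r$ will add fewer than $m_r$. We will also have $\delta(A_r)\le r$. So $A_r$ has at most $M^2$ edges and $sM^2$ vertices, and $K$ is large enough for every use of (P1)–(P3) below.

### Round 1

By symmetry, let Spoiler play $x_1\in G$. Start with $A=\{x_1\}$. While $A$ is not $M$-closed, enlarge it using at most $M-1$ new edges so that $\delta$ decreases. After $t$ steps,
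$$e(A)\le t(M-1),\qquad f(A)\le1-t+t(M-1)/\lambda .$$
The last bound is negative for $t=M$. So by (P2) the process stops at some $t<M$, and $f(A)\ge0$ gives $t\le\lambda/(\lambda-M+1)$.

We claim that the final $A$ is positive. Otherwise, by (P2), some nonempty $C\subseteq A$ has $f(C)=0$, so $e(C)=-\lambda\delta(C)>0$. Then $\lambda$ is rational and its numerator $Mb+a$ divides $e(C)$. This is impossible, because $a+b\ge M$ gives
$$e(C)\le\frac{(M-1)\lambda}{\lambda-M+1}=\frac{M-1}{a+b}\,(Mb+a)<Mb+a .$$

By (P3), $H$ contains an $M$-closed copy $B_1$ of $A_1=A$. Duplicator plays the image of $x_1$. With only one pebble there are no links.

### Round $r+1$, for $1\le r\le d$

Write $A=A_r$, $B=B_r$ and $h=m_{r+1}$, so that $A$ and $B$ are $2h$-closed. Call the vertices pebbled in the first $r$ rounds *old*. Call a vertex of $G$ *bound* if it lies in some $A'\supseteq A$ with fewer than $h$ new edges and $\delta(A')\le\delta(A)$. Otherwise call it *free*. These definitions and the next three observations apply equally to $H$ and $B$.

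**(O1)** *From every vertex of $A$ there are pendant paths of all lengths up to $h$.* Here *pendant* means that, when the edges are added to $A$ in order, each brings $s-1$ new vertices.

By (P1), we can always continue along an unused edge. Since $A$ is $2h$-closed, this edge brings $s-1$ new vertices.

**(O2)** *If a path $P$ of length $h$ starts in $A$ and has no edge in $A$, then its other end is free.*

Suppose that $A'$ witnesses that this end is bound. Then $P$ has both ends in $A'$ and an edge outside $A'$. So $\delta(A'\cup P)<\delta(A)$, although $A'\cup P$ has fewer than $2h$ new edges. This is a contradiction.

**(O3)** *Let $T$ be connected, with fewer than $4h$ edges and none of them in $A$. If $T$ contains $j\ge2$ old vertices, then $j=2$ and $T$ is a tree.*

Here $r\ge2$, and at least $j-1$ of these vertices lie in $A_{r-1}$, which is $4h$-closed. Thus
$$0\le\delta(A_{r-1}\cup T)-\delta(A_{r-1})\le\delta(T)-(j-1).$$
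Since $\delta(T)\le1$, the claim follows.

By symmetry, let Spoiler now play $x\in G$.

**Case 1: $x$ is bound,** with witness $A'$. There are two possibilities.

- *The distance from $A$ to $x$ is less than $h$.* A shortest path $P$ from $A$ to $x$, possibly of length $0$, is pendant because $A$ is $2h$-closed. Put $A_{r+1}=A\cup P$ and extend $\varphi$ to it by (O1).
- *The distance is at least $h$.* Then the component $L$ of $x$ in $A'$ is disjoint from $A$. Closedness of $A$ gives $\delta(L)=\delta(A')-\delta(A'\setminus L)\le0$. It also gives $\delta(C)\ge0$ for all $C\subseteq L$, so $L$ is positive. Put $A_{r+1}=A\sqcup L$ and extend $\varphi$ to it by (P3).

Duplicator puts $B_{r+1}=\varphi(A_{r+1})$ and plays $\varphi(x)$. By (C1), both new subhypergraphs are $(h+1)$-closed. By (C2) there are no links, so the invariant holds.

**Case 2: $x$ is free.** Then $x\notin A$, and $A_{r+1}=A\cup\{x\}$ is $h$-closed by the definition of free. Let $U(x)$ be the set of old vertices joined to $x$ by a path of length $h$ with no edge in $A$. By (C2), no such path joins two old vertices. It therefore suffices to find a free $y\in H$ with $U(y)=\varphi(U(x))$, play it, and put $B_{r+1}=B\cup\{y\}$. By (O3), each set $U(\cdot)$ has at most two elements.

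- *$U(x)=\varnothing$.* By (P3), choose $y$ at distance greater than $h$ from $B$ such that $\{y\}$ is $M$-closed. Then $U(y)=\varnothing$. Also, $y$ lies in no $L$ with fewer than $h$ edges and $\delta(L)\le0$. Neither possibility of Case 1 can hold for $y$, so $y$ is free.

- *$U(x)=\{u,v\}$ with $u\ne v$.* The union of the two paths contains a $u$–$v$ path with no edge in $A$, whose length is exactly $2h$ by (C2). So $u,v$ were linked after round $r$, and hence so were $\varphi(u),\varphi(v)$. Let $y$ be the middle vertex of a link between the latter. It is free by (O2), and $U(y)=\{\varphi(u),\varphi(v)\}$.

- *$U(x)=\{u\}$.* Take a pendant path $P$ of length $h$ from $\varphi(u)$. As $s\ge3$, its last edge $e$ brings two distinct new vertices $y,y'$, both free by (O2). We claim that one of them has $U(\cdot)=\{\varphi(u)\}$.

  Otherwise there are paths $Q,Q'$ of length $h$, with no edge in $B$, from $y,y'$ to old vertices other than $\varphi(u)$. By (O3), they end at the same old vertex and $P\cup Q\cup Q'$ is a tree. By (C2), each of $P\cup Q$ and $P\cup Q'$ has at least $2h$ edges, so neither $Q$ nor $Q'$ uses $e$. But then $e$ closes a cycle with $Q\cup Q'$, a contradiction.

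### The last $s-2$ rounds

After round $d+1$, exactly $s-2$ rounds remain. So only edges that already contain two pebbled vertices can become fully pebbled.

Since $A_d$ is $2$-closed, an edge not in $A_d$ has at most one vertex in $A_d$. If such an edge contains two pebbled vertices, then $x=x_{d+1}$ lies outside $A_d$ and is free, and the edge consists of $x$, a vertex $u\in U(x)$, and $s-2$ *inner* vertices outside $A_{d+1}$. Call it a *spoke at $u$*, and define spokes in $H$ likewise. By the choice of $y_{d+1}$, there is a spoke at $u$ if and only if there is one at $\varphi(u)$.

Distinct spokes share no inner vertex. For spokes at different vertices this follows from (O3) with $h=1$. Two spokes at the same vertex that shared an inner vertex would have $f\le-1+2/\lambda<0$, contrary to (P2).

If Spoiler's move in round $d+2$ is an inner vertex of a spoke, Duplicator first extends $\varphi$ by matching this spoke with a corresponding spoke on the other side. In rounds $d+2,\dots,k$ she plays as follows.

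- She answers moves in the domain or range of $\varphi$ according to $\varphi$.
- She answers repeated moves as before.
- She answers any other move by an unpebbled vertex that lies in no spoke and outside the domain or range of $\varphi$. Such a vertex exists by (P3).

A spoke can become fully pebbled only if all of the last $s-2$ pebbles on its side, including that of round $d+2$, land on its inner vertices. Only a matched spoke can satisfy this. Thus every fully pebbled edge, on either side, is an edge of the domain or range of $\varphi$, and the corresponding pebbles on the other side form an edge. Duplicator wins, which proves (A). $\blacksquare$

## 4. Proofs of (B) and (C)

**Lemma 2.** *Let $\sigma$ be a sentence, $R$ a constant, and $F$ a hypergraph all of whose subhypergraphs have $f\ge0$. Suppose that a.a.s. both of the following hold:*

1. *if $\sigma$ is true, then some nonempty subhypergraph on at most $R$ vertices has $f\le0$;*
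2. *if there is a copy of $F$, then $\sigma$ is true.*

*Then $\Pr(\sigma)$ is bounded away from $0$ and $1$ for large $n$.*

*Proof.* By (1), $\Pr(X_F>0)\ge(\mathbb EX_F)^2/\mathbb EX_F^2$ is bounded away from $0$. Harris's inequality says that decreasing events are positively correlated. So the probability that there is no subhypergraph as in condition 1 is at least
$$\prod_C\big(1-p^{e(C)}\big)^{n^{v(C)}},$$
where $C$ runs over the finitely many possible isomorphism types. This is bounded away from $0$, since $p^{e(C)}\to0$ and $n^{v(C)}p^{e(C)}\le1$. $\square$

Let $E(v_1,\dots,v_i)$ say that $v_1,\dots,v_i$ are distinct and lie in a common edge. This has depth $s-i$. By repeatedly quantifying a middle vertex, "$\operatorname{dist}(x,y)\le\ell$" is expressible in depth $s-2+j$ whenever $\ell\le2^j$.

### Proof of (B)

Consider two formulas of depth $s$:
$$\psi_2(x)=\exists y\exists z\,\big(E(x,y,z)\wedge\text{some edge contains }x,y\text{ but not }z\big),$$
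$$\psi_3(x)=\exists y\exists z\,\big(E(x,y)\wedge E(y,z)\wedge E(x,z)\wedge\neg E(x,y,z)\big).$$
If $\psi_i(x)$ holds, then $x$ lies on a cycle through exactly $i$ hyperedges.

For $j\ge2$ and $0\le\ell\le2^j-4$, the statement "a vertex within distance $\ell$ of $x$ satisfies $\psi_i$" is expressible in depth $s-2+j$. For $j=2$ it is $\psi_i$ itself. To pass from $j$ to $j+1$, write $\ell=\ell'+\ell''$ with $0\le\ell'\le2^j$ and $0\le\ell''\le2^j-4$, and quantify one intermediate vertex.

Write $\lambda-5=\ell_2+\ell_3$ with $0\le\ell_i\le M-4$. Let $\sigma$ say:

> There is a vertex $x$ such that, for each $i\in\{2,3\}$, some vertex within distance $\ell_i$ of $x$ satisfies $\psi_i$.

Its depth is at most $1+(s-2+d)=k$. If it holds, there is a connected subhypergraph with at most $\lambda$ edges and two different cycles. This has $\delta\le-1$, hence $f\le0$.

To build $F$, take two edges sharing exactly two vertices and, disjointly, three edges whose pairwise intersections are three distinct single vertices. Join a degree-two vertex of the first piece to one of the second by a new loose path of length $\lambda-5$, identifying the two vertices if $\lambda=5$. Then $f(F)=0$. In a proper subhypergraph each component has at most one cycle, so $f\ge\delta\ge0$.

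A copy of $F$ makes $\sigma$ true unless some edge contains all three corners of its triangle. That edge and the triangle would have $f\le-2+4/\lambda<0$, which a.a.s. does not occur. Lemma 2 applies. $\blacksquare$

### Proof of (C)

For an integer $t\ge1$, put
$$\lambda=\ell\,\frac{2t+1}{2t-1},\qquad \beta=1-\frac\ell\lambda=\frac2{2t+1}.$$
These values of $\lambda$ decrease strictly to $\ell$, so it suffices to show that $\alpha(\lambda)\in S_k$ for each $t$. Write $G=G^s(n,p)$. Call $u$ a *midpoint* of $x,y$ if it is within distance $\ell/2$ of both. Let $\sigma$ say:

> There are $x,y$ with $\operatorname{dist}(x,y)\ge\ell$ such that, for all $z_1,z_2\notin\{x,y\}$, some midpoint of $x,y$ is at distance greater than $\ell$ from both $z_1$ and $z_2$ in $G-\{x,y\}$.

Restricting quantifiers to vertices other than $x,y$ costs no depth. Since $\ell\le2^{d-4}$, the depth of $\sigma$ is at most $5+(s-2)+(d-4)=k$.

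**Claim.** *A.a.s., for all distinct $x,y,u_1,\dots,u_t$, some vertex is within distance $\ell$ of every $u_i$ in $G-\{x,y\}$.*

*Proof.* Take the tree formed by $t$ loose paths of length $\ell$ from a common centre, and call their far ends *feet*. Consider its embeddings that avoid $x,y$ and send the feet to $u_1,\dots,u_t$. Let $\mu$ be their expected number. Let $\Delta$ be the expected number of ordered pairs of them, equal pairs included, that share an edge. Janson's inequality bounds the probability that there is no embedding by $\exp(-\mu^2/2\Delta)$. As in (1),
$$\Delta/\mu^2=O\Big(\sum_J n^{-(f(J)-j(J))}\Big),$$
where $J$ runs over the nonempty subforests without isolated vertices, and $j(J)$ counts the feet in $J$.

A component of $J$ with at most one foot contributes at least $1/\lambda$ to $f(J)-j(J)$. A component with $j\ge2$ feet contains $j$ whole paths, so it contributes at least $1-j\beta\ge1-t\beta>0$. The failure probability is therefore at most $\exp(-n^{c})$ for some $c>0$ and all large $n$. A union bound proves the claim. $\square$

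*Condition 1 of Lemma 2.* By the claim, a.a.s. any witnesses $x,y$ of $\sigma$ have at least $2t+1$ midpoints. Choose $2t+1$ of them, and join each to $x$ and to $y$ by a shortest path. Let $T_x$ and $T_y$ be the unions of the paths from $x$ and from $y$. They are connected and share at least $2t+1$ vertices. They share no edge, since that would give $\operatorname{dist}(x,y)<\ell$. Hence
$$f(T_x\cup T_y)\le2-(2t+1)+(2t+1)\ell/\lambda=0 .$$

*Condition 2.* Let $F$ consist of $2t+1$ loose $x$–$y$ paths of length $\ell$, disjoint apart from $x$ and $y$. Then $f(F)=0$. A subhypergraph containing none of these paths in full is a forest. One containing exactly $j\ge1$ of them has cycle rank $j-1$, so it has $f\ge2-j\beta\ge0$. Thus $f\ge0$ on all subhypergraphs of $F$.

Suppose that $F\subseteq G$. Let $T\subseteq G$ be connected, with at most $(t+1)\ell$ edges, and suppose that $F\cap T$ is a forest with at least $j$ components. A.a.s., for all such $F$ and $T$,
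$$0\le f(F\cup T)=f(T)-f(F\cap T)\le1+e(T)/\lambda-j,$$
and so
$$e(T)\ge(j-1)\lambda.\tag{2}$$

An $x$–$y$ path $T$ of length less than $\ell$ would violate (2) with $j=2$. So $\operatorname{dist}(x,y)\ge\ell$. If $x,y$ did not witness $\sigma$, some vertex would be joined in $G-\{x,y\}$ to $t+1$ of the $2t+1$ middle vertices of $F$ by paths of length at most $\ell$. Let $T$ be the union of these paths. As $T$ avoids $x$ and $y$, the intersection $F\cap T$ is a forest with at least $t+1$ components. Then (2) gives $(t+1)\ell\ge t\lambda$, that is, $(t+1)(2t-1)\ge t(2t+1)$, which is false.

So both conditions of Lemma 2 hold, and (C) follows. $\blacksquare$
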